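\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ali}{\textup{\textsc{Alice}}}
\newcommand{\bob}{\textup{\textsc{Bob}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\g}{\mathsf{G}_1}
\newcommand{\Tg}{\mathsf{T}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\Cp}{\mathrm{C}_{\mathrm{p}}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\zero}{\bar{0}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title{Covering and tightness games, by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

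\begin{abstract}
We give a short proof that, for both players, the covering games
$\g(\Omega,\Omega)$ and $\g(\Omega,\Gamma)$ over a completely regular space
$X$ are equivalent to the corresponding tightness games over $\Cp(X)$. The
usual proofs construct a different translation of moves for each direction.
We view both sides as one game played over two families of functions, and show
that the choice of family does not matter. This statement is symmetric, so a
single translation yields all eight implications. We also give a direct proof
of the universality of the Banach-Mazur game, using a discrete space.
\end{abstract}

\maketitle

{\sc Keywords:} infinite game, covering game, tightness game, function space,
Banach-Mazur game.

{\sc Subject Classification:} 91A44; 54C35, 54D20.

\section{Introduction}

In each inning $n<\omega$ of a selection game, $\ali$ offers a set and $\bob$
selects one of its elements. The sequence of selections decides the winner. We
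are concerned with four such games, in the form given to them by Duzi,
Szeptycki and Tholen \cite[Examples 3.6 and 3.7]{DST}.

\begin{ex}[Covering and tightness games]\label{EX_Games}
Let $X$ be a space. A family of open sets is an \emph{$\omega$-cover} if each
finite subset of $X$ lies in one of its members; $X$ itself may be a member.
In the \emph{covering games}, $\ali$ offers an $\omega$-cover $\mathcal U_n$
and $\bob$ selects $U_n\in\mathcal U_n$. He wins
\begin{itemize}
\item $\g(\Omega,\Omega)$ when $\{U_n:n\ge k\}$ is an $\omega$-cover for each
$k<\omega$;
\item $\g(\Omega,\Gamma)$ when $\{U_n:n\in S\}$ is an $\omega$-cover for each
infinite $S\subseteq\omega$.
\end{itemize}
Let $\Cp(X)$ be the space of continuous real functions on $X$ under pointwise
convergence, and $\zero$ the zero function. In the \emph{tightness games},
$\ali$ offers $A_n\subseteq\Cp(X)$ with $\zero\in\overline{A_n}$ and $\bob$
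selects $f_n\in A_n$. He wins
\begin{itemize}
\item $\g(\Omega_{\zero},\Omega_{\zero})$ when
$\zero\in\overline{\{f_n:n\ge k\}}$ for each $k<\omega$;
\item $\g(\Omega_{\zero},\Gamma_{\zero})$ when $f_n\to\zero$.
\end{itemize}
\end{ex}

Call two games \emph{equivalent} if each player has a winning strategy either
in both of them or in neither. Our aim is a simpler proof of the two theorems
that head \cite{DST}. The first goes back to Scheepers
\cite{Scheepers1997,Scheepers2014}.

\begin{thm}[\cite{DST}, Theorem 1.2]\label{THM_Omega}
For each $T_{3\frac12}$-space $X$, the game $\g(\Omega,\Omega)$ over $X$ is
equivalent to $\g(\Omega_{\zero},\Omega_{\zero})$ over $\Cp(X)$.
\end{thm}

\begin{thm}[\cite{DST}, Theorem 1.3]\label{THM_Gamma}
For each $T_{3\frac12}$-space $X$, the game $\g(\Omega,\Gamma)$ over $X$ is
equivalent to $\g(\Omega_{\zero},\Gamma_{\zero})$ over $\Cp(X)$.
\end{thm}

The earlier proofs known to us have two halves. In \cite{DST}, each half
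consists of a natural transformation, a lemma on local surjectivity, and a
lemma comparing the image game with the covering game. Direct arguments, such
as Clontz's \cite{Clontz}, turn sets of functions into covers for one half and
covers into sets of functions for the other. The most economical version we
know is that of Caruvana and Holshouser \cite{CH}, who transfer strategies
once and for all by a general translation theorem. They still define these
two translations separately, and check for each that it produces legal moves
and respects wins. The recent extension to group-valued functions by Mandal
and Sarkar \cite{MS} also has two halves.

The proof below has no second half. In Section \ref{SEC_Families} we identify
an open set with the characteristic function of its complement. The covering
games then become tightness games over a family of functions which shares two
elementary properties with $\Cp(X)$. In Section \ref{SEC_Symmetry} we
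translate moves between any two families with these properties. The converse
implications follow by exchanging the two families. There is thus one
translation, one check of legality and one check of the outcome, serving both
players and both theorems. No intermediate game is needed, and no earlier
result is used.

The ingredients are known. Level sets with shrinking thresholds, and functions
separating a finite set from a closed set, are standard in this subject since
Gerlits and Nagy \cite{GN} and Sakai \cite{Sakai1988}; our translation is in
effect the composite of the two classical ones. Covering properties were
expressed through semicontinuous functions by Sakai \cite{Sakai2009} and
Bukovsk\'y \cite{Bukovsky}, among others, and Dolecki and Mynard \cite{DM}
treat the open sets as a function space. The last step of our argument, which
passes from moves to strategies, is the one isolated in \cite{CH}. What we add
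is the symmetric formulation. It reverses the order of \cite{MS}, where
independence of the target group is deduced from the duality.

Section \ref{SEC_BM} is independent of the rest. It gives a direct proof of
another principal result of \cite{DST}, the embedding of every game into a
Banach-Mazur game.

\medskip
We use the following conventions. As in \cite{DST}, $T_{3\frac12}$ does not
include $T_1$: it says that, for $U$ open and $x\in U$, some continuous
function $X\to[0,1]$ is $0$ at $x$ and $1$ outside $U$. Spaces may be finite
or empty. For $f\in\RR^X$ we abbreviate $\{x\in X:|f(x)|<\varepsilon\}$ to
$\{|f|<\varepsilon\}$. The sets
\[
N(F,\varepsilon)=\bigl\{f\in\RR^X: F\subseteq\{|f|<\varepsilon\}\bigr\}
\qquad(F\subseteq X\text{ finite},\ 0<\varepsilon\le1)
\]
form a neighbourhood base at $\zero$ in $\RR^X$. A strategy is written as a
function of the opponent's previous moves, from which the player's own can be
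recovered. We work in ZFC.

\section{Covering games as tightness games}\label{SEC_Families}

To treat both theorems at once, we fix one of two meanings of the word
\emph{often}:
\begin{itemize}
\item ``for infinitely many $n$'', in the case of Theorem \ref{THM_Omega};
\item ``for all but finitely many $n$'', in the case of Theorem
\ref{THM_Gamma}.
\end{itemize}

\begin{defn}
For $Y\subseteq\RR^X$, let $\Tg(Y)$ be the game in which $\ali$ offers sets
$A_n\subseteq Y$ with $\zero\in\overline{A_n}$ and $\bob$ selects
$f_n\in A_n$. He wins if each set $N(F,\varepsilon)$ contains $f_n$ often.
\end{defn}

Thus $\Tg(\Cp(X))$ is the tightness game of the theorem in question. Let
\[
\Ch(X)=\{\chi_{X\setminus U}: U\subseteq X\text{ open}\}\subseteq\RR^X
\]
be the family of characteristic functions of closed sets.

\begin{prop}\label{PROP_Cover}
The bijection $U\mapsto\chi_{X\setminus U}$ identifies the covering game over
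$X$ with $\Tg(\Ch(X))$.
\end{prop}

\begin{proof}
In either case of Example \ref{EX_Games}, $\bob$ wins the covering game
exactly when each finite $F\subseteq X$ lies in $U_n$ often. Since
$F\subseteq U$ is the same as $\chi_{X\setminus U}\in N(F,\varepsilon)$, the
legal moves and the winning conditions of the two games correspond.
\end{proof}

\begin{defn}\label{DEF_Adequate}
A family $Y\subseteq\RR^X$ is \emph{adequate} if
\begin{itemize}
\item[(I)] $\{|f|<\varepsilon\}$ is open for all $f\in Y$ and $\varepsilon>0$;
\item[(II)] whenever $U$ is open and $F\subseteq U$ is finite, some $g\in Y$
vanishes on $F$ and satisfies $\{|g|<1\}\subseteq U$.
\end{itemize}
\end{defn}

\begin{ex}\label{EX_Adequate}
The family $\Ch(X)$ is adequate: the set
$\{|\chi_{X\setminus U}|<\varepsilon\}$ is $U$ or $X$, and
$g=\chi_{X\setminus U}$ witnesses (II).

If $X$ is $T_{3\frac12}$, then $\Cp(X)$ is adequate. Continuity gives (I). For
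(II), take $g=\prod_{x\in F}g_x$, where $g_x$ is continuous, $0$ at $x$ and
$1$ outside $U$. (The empty product is $1$.)
\end{ex}

\section{The symmetry of adequate families}\label{SEC_Symmetry}

\begin{thm}\label{THM_Symmetry}
If $X$ is a space and $Y,Z\subseteq\RR^X$ are adequate, then $\Tg(Y)$ and
$\Tg(Z)$ are equivalent.
\end{thm}

\begin{proof}
For $n<\omega$ and a move $A$ of $\ali$ in $\Tg(Y)$, put
\[
A^{(n)}=\bigl\{g\in Z:\{|g|<1\}\subseteq\{|f|<2^{-n}\}
\text{ for some }f\in A\bigr\}.
\]
For each $g\in A^{(n)}$ choose such an $f$, and call it $c_n(A,g)$.

\emph{The set $A^{(n)}$ is a legal move in $\Tg(Z)$.} Let $F\subseteq X$ be
finite. As $\zero\in\overline A$, there is $f\in A$ with
$F\subseteq\{|f|<2^{-n}\}$. This set is open by (I) for $Y$, so (II) for $Z$
gives a member of $A^{(n)}$ that vanishes on $F$.

\emph{Let $g_n\in A_n^{(n)}$ and $f_n=c_n(A_n,g_n)$ for all $n$. If $(g_n)$
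wins for $\bob$, then so does $(f_n)$.} Indeed, fix $F$ and $\varepsilon$. We
have $g_n\in N(F,1)$ often, and for each such $n$ the choice of $f_n$ gives
$f_n\in N(F,2^{-n})$. Since $2^{-n}\le\varepsilon$ for all but finitely many
$n$, we have $f_n\in N(F,\varepsilon)$ often.

Winning strategies therefore transfer as follows.
\begin{itemize}
\item If $\sigma$ wins $\Tg(Z)$ for $\bob$, he wins $\Tg(Y)$ by answering
$A_0,\dots,A_n$ with $f_n=c_n(A_n,g_n)$, where
$g_n=\sigma(A_0^{(0)},\dots,A_n^{(n)})$.
\item If $\gamma$ wins $\Tg(Y)$ for $\ali$, she wins $\Tg(Z)$ by answering
$g_0,\dots,g_{n-1}$ with $A_n^{(n)}$, where recursively
$A_i=\gamma(f_0,\dots,f_{i-1})$ and $f_i=c_i(A_i,g_i)$. For $(f_n)$ is played
against $\gamma$ and so loses for $\bob$, whence $(g_n)$ loses too.
\end{itemize}
Exchanging $Y$ and $Z$ gives the two converse implications.
\end{proof}

\begin{proof}[Proof of Theorems \ref{THM_Omega} and \ref{THM_Gamma}]
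By Example \ref{EX_Adequate}, Theorem \ref{THM_Symmetry} applies to $Y=\Ch(X)$
and $Z=\Cp(X)$. By Proposition \ref{PROP_Cover}, the two meanings of ``often''
give the two theorems.
\end{proof}

The proof is now complete. The next remarks relate it to other formulations.

\begin{remark}
The traditional rules, for an infinite $T_1$ and $T_{3\frac12}$-space $X$,
require $X\notin\mathcal U_n$ and $\zero\notin A_n$. In the $\Omega$-games,
$\bob$ then needs only that $\{U_n:n<\omega\}$ be an $\omega$-cover, or that
$\zero\in\overline{\{f_n:n<\omega\}}$. Under these rules a level set equal to
$X$ usually calls for a separate case (the ``degenerate innings'' of
\cite{MS}).

Here no such case arises. If $Y$ is adequate, so is $Y\setminus\{\zero\}$:
apply (II) to $U\setminus\{p\}$ for a point $p\notin F$. Moreover, finite
subsets of $\RR^X$ are closed, so a sequence of non-zero functions has $\zero$
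in its closure exactly when all its tails do. The traditional form of Theorem
\ref{THM_Omega} is thus Theorem \ref{THM_Symmetry} for
$\Ch(X)\setminus\{\zero\}$ and $\Cp(X)\setminus\{\zero\}$.
\end{remark}

\begin{remark}
In the proof of Theorem \ref{THM_Symmetry}, if $\sigma$ depends only on the
inning and on $\ali$'s last move, so does the new strategy of $\bob$. If
$\gamma$ depends only on the inning, so does the new strategy of $\ali$. Hence
the equivalence also holds for the Markov and predetermined strategies
considered in \cite{CH}.
\end{remark}

\begin{remark}
We did not need the transformations $\theta$ and $\eta$ of
\cite[Section 4]{DST}. They replace each function $f$ occurring in inning $n$
by $\{|f|<\varepsilon_n\}$, with $\varepsilon_n=1$ and
$\varepsilon_n=\frac1{n+1}$, respectively. Since
$F\subseteq\{|f|<\varepsilon_n\}$ means $f\in N(F,\varepsilon_n)$, both produce
legal moves, $\theta$ preserves $\bob$'s wins, and $\eta$ reflects them. Their
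naturality is the identity
$\{|f\circ h|<\varepsilon\}=h^{-1}[\{|f|<\varepsilon\}]$.
\end{remark}

\section{Banach-Mazur games over discrete spaces}\label{SEC_BM}

We recall the terminology of \cite{DST}. A \emph{game} $G=(T,A)$ consists of a
set $T$ of finite sequences (\emph{moments}), closed under initial segments
and without maximal elements, and a subset $A$ of the set $\Run(T)$ of its
infinite branches (\emph{runs}). $\ali$ wins the runs in $A$ and $\bob$ the
others. A \emph{subgame} is a game $(S,A\cap\Run(S))$ with $S\subseteq T$.

A map $h\colon T\to T'$ is \emph{chronological} if it preserves lengths and
initial segments, and it then induces a map $\overline h$ on runs. Such a map
is a \emph{$\B$-morphism} if $\overline h$ preserves $\bob$'s wins. It is an
\emph{embedding} if it is injective and $\overline h$ preserves the wins of
both players; an embedding is an isomorphism onto a subgame. It is
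\emph{locally surjective} if it is onto and maps the immediate successors of
each $t$ onto those of $h(t)$.

In the Banach-Mazur game $\BM X$, the players take turns choosing the terms of
a decreasing sequence of non-empty open subsets of $X$, and $\ali$ wins if the
intersection is empty. By convention $\BM\emptyset$ is the empty game. An open
map $u\colon X\to X'$ induces a $\B$-morphism $\BM u$ by taking images.

The first part of the next theorem gives \cite[Theorem 5.1]{DST}, since the
discrete metric is an ultrametric. The original proof enlarges $G$ by moves
that let $\ali$ quit, and then takes the space $\tilde{\mathsf K}G$ of $\bob$'s
winning runs, following Krom \cite{Krom}. We keep the idea of representing a
moment by the runs through it, but need neither the enlarged game nor a
topology on runs.

\begin{thm}\label{THM_BM}
Each game $G$ has an embedding $\iota_G\colon G\to\BM(\Lg G)$, where $\Lg G$ is
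a discrete space. Moreover, $\Lg$ is functorial on $\B$-morphisms, and
$\BM(\Lg h)\circ\iota_G=\iota_{G'}\circ h$ for each locally surjective
$\B$-morphism $h\colon G\to G'$.
\end{thm}

\begin{proof}
For $G=(T,A)$, obtain $\Lg G$ from $\Run(T)\times\omega$ by collapsing
$\{R\}\times\omega$ to a point, separately for each $R\notin A$. Write $[R,n]$
for the class of $(R,n)$, and put
\[
V_t=\{[R,n]: R\text{ extends }t,\ n\ge|t|\}\qquad(t\in T).
\]
These sets are non-empty, they decrease as $t$ is extended, and they are
disjoint for distinct moments of equal length. So
$\iota_G(t)=(V_{t\rest1},\dots,V_{t\rest|t|})$ defines an injective
chronological map into $\BM(\Lg G)$.

For a run $R$, any point of $\bigcap_kV_{R\rest k}$ has the form $[R,n]$. If
$R\in A$, then $[R,n]\notin V_{R\rest(n+1)}$, so the intersection is empty. If
$R\notin A$, then $[R,0]=[R,k]\in V_{R\rest k}$ for all $k$. Hence $\iota_G$ is
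an embedding.

For a $\B$-morphism $h$, the rule $\Lg h([R,n])=[\overline h(R),n]$ is well
defined, respects identities and composition, and gives an open map because
the spaces are discrete. If $h$ is locally surjective, each run through $h(t)$
lifts, one move at a time, to a run through $t$. Thus $\Lg h$ maps $V_t$ onto
$V_{h(t)}$, which is the asserted identity.
\end{proof}

\begin{remark}
The second part of Theorem \ref{THM_BM} is \cite[Theorem 5.4]{DST} with $\Lg$
in place of $\tilde{\mathsf K}$. Some change of functor is necessary. For
$T=\{*\}^{<\omega}$, the identity $h\colon(T,\Run(T))\to(T,\emptyset)$ is a
locally surjective $\B$-morphism which turns a win of $\ali$ into a win of
$\bob$. But $\tilde{\mathsf K}h$ is injective, so taking images under it
preserves empty intersections, and $\BM(\tilde{\mathsf K}h)$ preserves $\ali$'s
wins. The naturality square for $\tilde{\mathsf K}$ therefore cannot commute
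at $h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bukovsky}
L.~Bukovsk\'y.
\newblock Real functions, covers and bornologies.
\newblock {\em Tatra Mt. Math. Publ.}, 78:199--214, 2021.

\bibitem{CH}
C.~Caruvana and J.~Holshouser.
\newblock Selection games on continuous functions.
\newblock arXiv:1910.02476, 2019.

\bibitem{Clontz}
S.~Clontz.
\newblock Relating games of Menger, countable fan tightness, and selective
separability.
\newblock arXiv:1610.04800, 2016.

\bibitem{DM}
S.~Dolecki and F.~Mynard.
\newblock A unified theory of function spaces and hyperspaces: local
properties.
\newblock arXiv:1002.2883, 2010.

\bibitem{DST}
M.~Duzi, P.~Szeptycki and W.~Tholen.
\newblock Infinitely ludic categories.
\newblock arXiv:2401.03484, 2024.

\bibitem{GN}
J.~Gerlits and Zs.~Nagy.
\newblock Some properties of $C(X)$, I.
\newblock {\em Topology Appl.}, 14:151--161, 1982.

\bibitem{Krom}
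M.~R. Krom.
\newblock Cartesian products of metric Baire spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 42:588--594, 1974.

\bibitem{MS}
S.~Mandal and A.~Sarkar.
\newblock Countable fan tightness and selection games in group-valued function
spaces.
\newblock arXiv:2604.23671, 2026.

\bibitem{Sakai1988}
M.~Sakai.
\newblock Property $C''$ and function spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 104:917--919, 1988.

\bibitem{Sakai2009}
M.~Sakai.
\newblock Selection principles and upper semicontinuous functions.
\newblock {\em Colloq. Math.}, 117:251--256, 2009.

\bibitem{Scheepers1997}
M.~Scheepers.
\newblock Combinatorics of open covers (III): games, $C_p(X)$.
\newblock {\em Fund. Math.}, 152:231--254, 1997.

\bibitem{Scheepers2014}
M.~Scheepers.
\newblock Remarks on countable tightness.
\newblock {\em Topology Appl.}, 161:407--432, 2014.

\end{thebibliography}

\end{document}
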